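\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}

\title{Iterated logarithms in degenerate degree Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
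\maketitle

\begin{abstract}
Erd\H{o}s proved that a $k$-graph of zero Tur\'an density has Tur\'an number $O(n^{k-c})$ for some $c>0$. For $2\le\ell<k$, the $k$-graphs $F$ of zero $\ell$-degree Tur\'an density have recently been characterized. We ask how far below $n^{k-\ell}$ their $\ell$-degree Tur\'an numbers $\ex_\ell(n,F)$ must lie, and show that the answer is given by iterated logarithms.

For all $k>\ell\ge2$ and $t\ge1$ we construct a $k$-graph $F$ with $\ex_\ell(n,F)=n^{k-\ell}/(\log_{(t)}n)^{\Theta(1)}$, where $\log_{(t)}$ is the $t$-fold logarithm. Thus there need be no power saving, and no fixed iterate of the logarithm can always be saved, even for the codegree of $3$-graphs. Conversely, every $m$-vertex $k$-graph of zero $\ell$-degree Tur\'an density satisfies $\ex_\ell(n,F)\le n^{k-\ell}/\log_{(t)}n$ for large $n$, with $t=O(km)$. For fixed $k$, the linear dependence of $t$ on $m$ is best possible.

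The lower bounds come from nested binary codes. The upper bound rests on a Ramsey theorem for dense events, which replaces the density Hales--Jewett theorem in the known qualitative argument.
\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph (\emph{$k$-graph}) $F$, let $\ex(n,F)$ be the largest size of an $F$-free $k$-graph on $n$ vertices, and let $\pi(F)=\lim_{n}\ex(n,F)/\binom nk$ be the \emph{Tur\'an density} of $F$. Very few values of $\pi(F)$ are known when $k\ge3$. The value zero is an exception.

\begin{theorem}[Erd\H{o}s \cite{Er}]\label{erdos}
A $k$-graph $F$ has $\pi(F)=0$ if and only if it is $k$-partite. In that case $\ex(n,F)=O(n^{k-c})$ for some $c=c(F)>0$.
\end{theorem}

The first half of this theorem describes the degenerate hypergraphs. The second says that their Tur\'an numbers fall below the trivial bound by a power of $n$. We study what becomes of the second half under a minimum degree condition.

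\subsection{$\ell$-degree Tur\'an density}

Let $1\le\ell<k$. The \emph{degree} $d_H(S)$ of a vertex set $S$ in a $k$-graph $H$ is the number of edges containing it, and $\delta_\ell(H)$ is the least degree of an $\ell$-set. Write $\ex_\ell(n,F)$ for the largest value of $\delta_\ell(H)$ over all $F$-free $H$ on $n$ vertices, and put
\[
\pi_\ell(F)=\lim_{n\to\infty}\frac{\ex_\ell(n,F)}{\binom{n-\ell}{k-\ell}}.
\]
The limit exists \cite{MZ,LM}, and $\pi_1=\pi$.

For $\ell\ge2$, many hypergraphs that are not $k$-partite have $\pi_\ell(F)=0$; see \cite{PSS,PS}. Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY} found a sufficient condition for $3$-graphs in terms of layers. King, Piga, Sales and Sch\"ulke \cite{KPSS} and Yang, Fang and Chen \cite{YFC} proved that it is necessary. For higher uniformity, Ai, Ding, Liu and Yang \cite{ADLY} showed that $\pi_2(F)=0$ forces a $2$-vanishing order, and that suspension preserves positivity of the density. Ding, Han, Jiang, Lamaison and Liu \cite{DHJLL} gave a sufficient condition for $\ell=k-1$. Lin and Zhou \cite{LZ} then characterized the $k$-graphs with $\pi_\ell(F)=0$ for all $k$ and $\ell$ (Theorem~\ref{LZ} below).

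The first half of Theorem~\ref{erdos} therefore has a complete analogue. The second half is not addressed by the characterization: the embedding argument of \cite{LZ} uses the density Hales--Jewett theorem and the Ramsey theorem for ordered structures, and its conclusion is $\ex_\ell(n,F)=o(n^{k-\ell})$.

\begin{problem}\label{problem}
Let $k>\ell\ge2$ and $\pi_\ell(F)=0$. How slowly can $\ex_\ell(n,F)/n^{k-\ell}$ tend to zero?
\end{problem}

\subsection{Our results}

Write $\log_{(t)}$ for the $t$-fold iterate of the binary logarithm. Our first theorem shows that every such iterate is the true rate of decay, up to a power, for a single hypergraph.

\begin{theorem}\label{hierarchy}
For all $k>\ell\ge2$ and $t\ge1$ there is a $k$-graph $F$ with
\[
\ex_\ell(n,F)=\frac{n^{k-\ell}}{(\log_{(t)}n)^{\Theta(1)}}.
\]
For $k=3$ one can choose $F$ so that
\[
\Omega\Big(\frac{n}{\log_{(t)}n}\Big)\le\ex_2(n,F)\le O\Big(\frac{n\log_{(t+1)}n}{\log_{(t)}n}\Big).
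\]
\end{theorem}

So the power saving in Theorem~\ref{erdos} fails for every $\ell\ge2$. For $k=3$ and $t=1$ our example has only ten vertices. Given the tools used in \cite{LZ}, one might expect still slower rates, such as $1/\log^*n$. Our second theorem excludes them.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that the following holds for all $k>\ell\ge2$. If $F$ is an $m$-vertex $k$-graph with $\pi_\ell(F)=0$, then for all large $n$,
\[
\ex_\ell(n,F)\le\frac{n^{k-\ell}}{\log_{(Ckm)}n}.
\]
\end{theorem}

The number of logarithms here has the right order in $m$.

\begin{theorem}\label{linear}
For all $k>\ell\ge2$ and $t\ge1$ there is a $k$-graph $F$ on at most $13kt$ vertices such that $\pi_\ell(F)=0$ and $\ex_\ell(n,F)>n^{k-\ell}/\log_{(t)}n$ for all large $n$.
\end{theorem}

Theorems~\ref{upper} and~\ref{linear} answer Problem~\ref{problem}: for fixed $k>\ell\ge2$, the slowest decay among $m$-vertex $k$-graphs is $1/\log_{(\Theta(m))}n$. The necessity half of the Lin--Zhou characterization is used in Theorem~\ref{upper} and nowhere else. Our argument gives a new proof of the sufficiency half.

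\subsection{Proof idea}

Consider $3$-graphs. A complete graph on $N$ vertices can be covered by $O(\log N)$ bipartite graphs so that every pair lies in a constant fraction of them. Hence a host can give linear codegree to all pairs in an $N$-set while using only $O(\log N)$ different links. Call the index of its link the \emph{label} of a vertex. If two vertices of $F$ have links whose union is not bipartite, then they must receive different labels. The next layer of $F$ is therefore attached to a set of distinct labels, and the host faces the same task with $O(\log N)$ in place of $N$. After $t$ rounds only $O(\log_{(t)}n)$ labels remain. At that point one linear equation destroys $F$, and it costs a factor $O(\log_{(t)}n)$ in the codegree. To reach larger $\ell$ we use independent random labellings of the links, an idea from the suspension theorem of \cite{ADLY}.

For Theorem~\ref{upper} we follow the layer-by-layer scheme of \cite{DLLWY,LZ}. Its core is a selection theorem, which finds a copy of an ordered coloured clique on which prescribed families of dense events intersect. The scheme applies this theorem to ever larger cliques, so we need a bound whose tower height does not depend on the size of the clique. We obtain one in two steps.

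\smallskip
\noindent\emph{(1) Cliques without colours.} Two rounds of the Erd\H{o}s--Rado argument \cite{ER}, followed by Bessel's inequality, let us replace the last vertex of every set by a random one. This lowers the uniformity by one at the cost of a bounded number of exponentials.

\smallskip
\noindent\emph{(2) Decoupling the colours.} We colour pairs quasirandomly and apply the weak regularity method of Frieze and Kannan \cite{FK} once for each uniformity. This gives a model of the events in which the colours can be chosen after step (1) has been carried out. The model is a finite approximation to an Aldous--Hoover representation. Containers serve a related purpose in the work of Conlon, Dellamonica, La Fleur, R\"odl and Schacht \cite{CDLRS} on induced Ramsey numbers.

\medskip
\noindent{\bf Notations.} Throughout, $k>\ell\ge2$ and $s=k-\ell$. We write $X^{(r)}$ for the family of $r$-subsets of $X$. Let $\tw_0(D)=D$ and $\tw_{j+1}(D)=2^{\tw_j(D)}$. By a \emph{fixed expression} we mean one formula built from its arguments and absolute constants by sums, products, powers and rounding. If all arguments lie in $[1,D]$ and $D\ge2$, then a fixed expression is at most $\tw_c(D)$ for an absolute constant $c$.

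\section{Layered hypergraphs and chains}

\subsection{Layered colourings}

\begin{defn}[\cite{LZ}]\label{layered}
An \emph{$s$-layered colouring} of a $k$-graph $F$ consists of a linear order of $V(F)$, a \emph{layer} $\lambda(v)\in\mathbb N$ and a \emph{role} $\rho(v)\in[s]$ for each vertex, and a colour for each pair that lies in an edge. We call $(\lambda(v),\rho(v))$ the \emph{rank} of $v$. With edges listed in increasing order, the following must hold.
\begin{enumerate}[label=\rm(\textbf{A\arabic*})]
\item\label{A1} Ranks are lexicographically non-decreasing along the order.
\item\label{A2} Every edge $v_1\dots v_k$ has $\lambda(v_\ell)<\lambda(v_{\ell+1})=\dots=\lambda(v_k)$ and $\rho(v_{\ell+i})=i$ for $i\in[s]$.
\item\label{A3} Two edges whose last vertices lie in the same layer have equal ranks at corresponding positions and equal colours on corresponding pairs.
\item\label{A4} In every edge $v_1\dots v_k$, the pairs $v_iv_j$ with $i<j$ and $j>\ell$ have distinct colours.
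\end{enumerate}
\end{defn}

\begin{theorem}[Lin and Zhou {\cite[Theorem 1.5]{LZ}}]\label{LZ}
A $k$-graph $F$ has $\pi_\ell(F)=0$ if and only if it has a $(k-\ell)$-layered colouring.
\end{theorem}

\subsection{Two examples}

A \emph{chain} $\cA$ of height $t\ge1$ consists of disjoint sets $A_0,\dots,A_{t+1}$ and, for each $0\le j\le t$ and $z\in A_{j+1}$, a graph $G_z$ on $A_j$. It defines a $k$-graph $F(\cA)$ as follows. Enlarge each $z\in A_1\cup\dots\cup A_{t+1}$ to an $s$-set $P_z$ by adding new vertices, different for different $z$. Take a set $Q_0$ of $\ell-2$ further vertices. The edges of $F(\cA)$ are the sets
\[
Q_0\cup\{x,y\}\cup P_z\qquad\text{with }xy\in G_z.
\]

\begin{defn}
A chain is \emph{rigid} if there are sets $B_j\subseteq A_j$, $0\le j\le t$, with these properties.
\begin{enumerate}[label=\rm(\textbf{B\arabic*})]
\item\label{B1} If a function on $A_j$ agrees on every two vertices that have a common neighbour in some $G_z$, then it is constant on $B_j$.
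\item\label{B2} For $j<t$ and distinct $z,z'\in B_{j+1}$, the graph $(G_z\cup G_{z'})[B_j]$ is not bipartite.
\item\label{B3} For some $z\in A_{t+1}$, the graph $G_z[B_t]$ contains a path with two edges.
\end{enumerate}
\end{defn}

The \emph{star chain} $\cS_t$ has $A_j=\{v_{j,1},\dots,v_{j,t+4-j}\}$ for $0\le j\le t$ and $A_{t+1}=\{v_{t+1,1},v_{t+1,2}\}$. The graph of $v_{j+1,i}$ is the star joining $v_{j,i}$ to all $v_{j,i'}$ with $i'>i$. Let $\cS_t^-$ be obtained from $\cS_t$ by deleting $v_{t+1,1}$.

\begin{observation}\label{starrigid}
The chain $\cS_t$ is rigid, with $B_j=A_j\setminus\{v_{j,1}\}$.
\end{observation}

\begin{proof}
The set $B_j$ consists of the leaves of the star of $v_{j+1,1}$, which gives \ref{B1}. For $j<t$ and $2\le i<i'\le t+3-j$, the stars of $v_{j+1,i}$ and $v_{j+1,i'}$ together contain the triangle on $v_{j,i},v_{j,i'},v_{j,t+4-j}$. This gives \ref{B2}. The star of $v_{t+1,2}$ gives \ref{B3}.
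\end{proof}

In the \emph{narrow chain} $\mathcal N_t$, each of $A_0,\dots,A_{t+1}$ is an ordered copy of $[4]$. The four vertices of $A_{j+1}$ correspond, in any order, to the four sets $X$ with $\{1\}\subseteq X\subseteq[3]$. The graph belonging to $X$ is $\{xy:x<y,\ x\in X,\ y\notin X\}$.

\begin{observation}\label{narrow}
The chain $\mathcal N_t$ is rigid, and $F(\mathcal N_t)$ has an $s$-layered colouring.
\end{observation}

\begin{proof}
Take $B_j=A_j$. The sets $X=\{1\}$ and $X=[3]$ give the stars centred at $1$ and $4$, so \ref{B1} and \ref{B3} hold. The four graphs are connected, spanning and bipartite, with four different bipartitions. This proves \ref{B2}.

Put $Q_0\cup A_0$ in layer $1$ with role $1$, with $Q_0$ first. For $z\in A_j$, put $P_z$ in layer $j+1$, give $z$ role $1$, and give the other vertices of $P_z$ the roles $2,\dots,s$. Order the vertices by rank, respecting the order of each $A_j$. If a pair occupies positions $i<j$ with $j>\ell$ in some edge, give it the colour $(i,j)$. This is well defined, because each vertex of $G_z$ is always the smaller end or always the larger end of its edges. Give all other pairs the colour $0$.

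Conditions \ref{A1}, \ref{A2} and \ref{A4} are immediate. For \ref{A3} it remains to look at pairs among the first $\ell$ vertices of an edge. Those inside $Q_0$ or inside $A_j$ have colour $0$. A pair joining the $i$-th vertex of $Q_0$ to $A_j$ has colour $0$ if $j=0$, and colour $(i,\ell+1)$ otherwise.
\end{proof}

\section{Nested codes: Proof of Theorem~\ref{hierarchy}}\label{lowersec}

The lower bounds in Theorems~\ref{hierarchy} and~\ref{linear} both come from the following result.

\begin{theorem}\label{lower}
Let $\cA$ be a rigid chain of height $t$, or let $k=3$ and $\cA=\cS_t^-$. Put $K=\binom k{\ell-2}$. Then
\[
\ex_\ell(n,F(\cA))=\Omega\big(n^s/(\log_{(t)}n)^{sK}\big).
\]
\end{theorem}

\subsection{Admissible labels}

Let $n_0$ be large in terms of $t$, and put $n_{j+1}=\lceil20\log n_j\rceil$ for $0\le j<t$. For each such $j$ fix a map $b_j:[n_j]\times[n_{j+1}]\to\{0,1\}$ with the following properties.
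\begin{enumerate}[label=\rm(\textbf{C\arabic*})]
\item\label{C1} For distinct $a,a'\in[n_j]$, at least $n_{j+1}/4$ values of $i$ satisfy $b_j(a,i)\ne b_j(a',i)$.
\item\label{C2} For each $i\in[n_{j+1}]$, the function $b_j(\cdot,i)$ takes each value at least $n_j/4$ times.
\end{enumerate}
Such a map exists: by Hoeffding's inequality, a random map fails with probability at most $n_j^2e^{-n_{j+1}/8}+2n_{j+1}e^{-n_j/8}<1$.

Let $q=6k+3$, and define the set of \emph{labels}
\[
\Lambda=\mathbb Z_q\times[n_0]\times\dots\times[n_t]\times\mathbb Z_{n_t}.
\]
We write a label as $\alpha=(\bar\alpha,\alpha_0,\dots,\alpha_t,\alpha_*)$ and call $\bar\alpha$ its \emph{class}. Call an $(s+2)$-tuple of labels \emph{admissible} if its classes sum to $1$ and one of the following holds. Either all its classes are distinct, or there are exactly $s+1$ distinct classes and, writing $\alpha,\beta$ for the two entries of equal class, every other entry $\gamma$ satisfies
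\begin{enumerate}[label=\rm(\textbf{D\arabic*})]
\item\label{D1} for each $0\le j<t$, either $\alpha_j=\beta_j$ or $b_j(\alpha_j,\gamma_{j+1})\ne b_j(\beta_j,\gamma_{j+1})$;
\item\label{D2} $\gamma_*\equiv\alpha_t+\beta_t\pmod{n_t}$.
\end{enumerate}
Admissibility does not depend on the order of the entries. Put $\theta=(q4^tn_t)^{-s}$.

\begin{lemma}\label{complete}
Any two labels $\alpha,\beta$, together with $s$ independent uniform labels, form an admissible tuple with probability at least $\theta$.
\end{lemma}

\begin{proof}
Suppose first that the sum $1$ can be reached by $s$ new classes that are distinct and differ from $\bar\alpha$ and $\bar\beta$. The random labels receive these classes with probability at least $q^{-s}$. If $\bar\alpha\ne\bar\beta$, nothing more is needed. If $\bar\alpha=\bar\beta$, then by \ref{C1} each new label satisfies \ref{D1} and \ref{D2} with probability at least $4^{-t}/n_t$, independently of the others and of the classes.

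Such classes always exist when $s\ge2$. Choose $s-2$ of them arbitrarily, subject to distinctness. The last two must then be $a$ and $c-a$ for a given $c$. Since $q$ is odd, at most $2s+1<q$ values of $a$ are excluded.

The remaining case is that $s=1$ and $1-\bar\alpha-\bar\beta$ equals $\bar\alpha$, say. Then $\bar\beta\ne\bar\alpha$, because $3\mid q$. The new label $\gamma$ completes an admissible triple if $\bar\gamma=\bar\alpha$, $\gamma_t\equiv\beta_*-\alpha_t\pmod{n_t}$, and $b_j(\gamma_j,\beta_{j+1})\ne b_j(\alpha_j,\beta_{j+1})$ for all $j<t$. These conditions concern different coordinates of $\gamma$. By \ref{C2} they hold with probability at least $\theta$.
\end{proof}

\begin{lemma}\label{nohom}
Let $\cA$ be as in Theorem~\ref{lower}. Suppose that $\varphi:V(F(\cA))\setminus Q_0\to\Lambda$ maps $\{x,y\}\cup P_z$ to an admissible tuple whenever $xy\in G_z$. Then $x\mapsto\varphi(x)_0$ is not injective on $A_0$.
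\end{lemma}

\begin{proof}
If $xy,x'y\in G_z$, then $\varphi(x)$ and $\varphi(x')$ have the same class, since the classes in both tuples sum to $1$. So the class is constant on each $B_j$, by \ref{B1}. For $k=3$ and $\cS_t^-$ we use the sets $B_j$ of $\cS_t$, and this argument covers $j<t$. In that case every $z\in B_t$ has an edge in $G_z[B_{t-1}]$, so its class is $1$ minus twice the class of $B_{t-1}$. Hence the class is constant on $B_t$ as well. In both cases, for every edge $xy$ of $G_z[B_j]$, conditions \ref{D1} and \ref{D2} hold with $(\alpha,\beta,\gamma)=(\varphi(x),\varphi(y),\varphi(z))$.

Suppose that $j<t$ and that $x\mapsto\varphi(x)_j$ is injective on $B_j$. For $z\in B_{j+1}$, condition \ref{D1} says that
\[
x\mapsto b_j\big(\varphi(x)_j,\varphi(z)_{j+1}\big)
\]
is a proper $2$-colouring of $G_z[B_j]$. This colouring depends on $z$ only through $\varphi(z)_{j+1}$. By \ref{B2}, the map $z\mapsto\varphi(z)_{j+1}$ is therefore injective on $B_{j+1}$.

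Thus injectivity of $\varphi(\cdot)_0$ on $A_0$ would imply injectivity of $\varphi(\cdot)_t$ on $B_t$. But applying \ref{D2} to both edges of the path $xyx'$ in \ref{B3} gives $\varphi(x)_t=\varphi(x')_t$.
\end{proof}

\subsection{The host hypergraph}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $n$ be large and take $n_0=n^{\ell+1}$, so that $n_t=O(\log_{(t)}n)$. For every $Q\in[n]^{(\ell-2)}$ and $v\in[n]\setminus Q$, choose $\varphi_Q(v)\in\Lambda$ uniformly and independently. Let $H$ consist of those $e\in[n]^{(k)}$ for which $(\varphi_Q(v))_{v\in e\setminus Q}$ is admissible for every $Q\in e^{(\ell-2)}$.

With probability at least $1-n^\ell/n_0=1-1/n$, all the maps $v\mapsto\varphi_Q(v)_0$ are injective. In that event $H$ is $F(\cA)$-free. Indeed, given a copy, we could take $Q$ to be the image of $Q_0$, and $\varphi_Q$ would contradict Lemma~\ref{nohom}.

Fix an $\ell$-set $S$ and condition on the labels $\varphi_Q(v)$ with $Q\cup\{v\}\subseteq S$. Let $E$ be an $s$-set disjoint from $S$, and put $e=S\cup E$. For each $Q\in e^{(\ell-2)}$, at most two of the labels $\varphi_Q(v)$ with $v\in e\setminus Q$ have been exposed. By Lemma~\ref{complete} and independence over $Q$, we have $e\in H$ with probability at least $\theta^K$.

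Group the unexposed labels $\varphi_Q(v)$ according to the largest element $u$ of $(Q\cup\{v\})\setminus S$. The group of $u$ affects only sets $E$ containing $u$, so it changes $d_H(S)$ by at most $n^{s-1}$. McDiarmid's bounded differences inequality \cite{McD} gives
\[
\PP\Big(d_H(S)<\frac{\theta^K}2\binom{n-\ell}s\Big)\le\exp\big(-\Omega(\theta^{2K}n)\big).
\]
Since $\theta\ge(\log n)^{-O(1)}$, we may take a union bound over $S$. So some outcome is $F(\cA)$-free and has $\delta_\ell(H)\ge\frac12\theta^K\binom{n-\ell}s$, as required.
\end{proof}

\subsection{Embedding the star chain}

\begin{proof}[Proof of Theorem~\ref{hierarchy}]
We take $F=F(\cS_t)$ for the first assertion and $F=F(\cS_t^-)$ for the second. The lower bounds follow from Observation~\ref{starrigid} and Theorem~\ref{lower}; note that $sK=1$ when $k=3$.

For the upper bounds, let $n$ be large, let $1/\log_{(t)}n\le\eps\le1$, and let $H$ be an $n$-vertex $k$-graph with $\delta_\ell(H)\ge\eps\binom{n-\ell}s$. Fix an $(\ell-2)$-set $Q$ and an ordered set $U_0$ of $M_0=\lceil\sqrt n\rceil$ other vertices. These vertices are \emph{used}. Only $O(\sqrt n)$ vertices will ever be used, so every $\ell$-set is always completed to an edge by at least $\frac\eps2\binom{n-\ell}s$ sets of unused vertices.

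A \emph{move} starts with an ordered set $U$ of at least two used vertices outside $Q$. Let $x=\min U$. By averaging, some $s$-set $P$ of unused vertices satisfies $Q\cup\{x,y\}\cup P\in H$ for at least $\frac\eps2(|U|-1)\ge\frac\eps4|U|$ vertices $y\in U\setminus\{x\}$. The move declares $P$ used and replaces $U$ by the set of these $y$.

Let $0\le j<t$, and suppose we have an ordered set $U_j$ of size $M_j$. Starting from $U_j$, we can make $M_{j+1}=\lfloor\log M_j/\log(4/\eps)\rfloor$ moves and still have a vertex left. This gives $x_1<\dots<x_{M_{j+1}+1}$ in $U_j$ and new disjoint $s$-sets $P_1,\dots,P_{M_{j+1}}$ such that
\begin{equation}\label{stars}
Q\cup\{x_i,x_{i'}\}\cup P_i\in H\qquad\text{for all }i<i'.
\end{equation}
Pick $z_i\in P_i$ and let $U_{j+1}=\{z_1,\dots,z_{M_{j+1}}\}$, ordered by index. Since $\log(4/\eps)\le2\log_{(t+1)}n$, induction gives
\[
M_j\ge\frac{\log_{(j)}n}{5\log_{(t+1)}n}\qquad(1\le j\le t).
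\]

If $M_t\ge32/\eps^2$, then two moves from $U_t$ leave at least two vertices. This embeds the edges of $F(\cS_t)$ that belong to $A_{t+1}$, with $A_t$ mapped increasingly into $U_t$. Suppose now that $A_{j+1}$ has been mapped increasingly to $z_{i_1},\dots,z_{i_p}\in U_{j+1}$. We map the corresponding sets $P_z$ to $P_{i_1},\dots,P_{i_p}$, and map $A_j$ to $x_{i_1},\dots,x_{i_p},x_{M_{j+1}+1}\in U_j$. By \eqref{stars}, all required edges are present. Descending to $j=0$ gives a copy of $F(\cS_t)$. The condition on $M_t$ holds for $\eps=(\log_{(t)}n)^{-1/3}$, which proves the first assertion.

For $\cS_t^-$, set aside $\min U_t$ as the image of $v_{t,1}$ and make one move. This leaves two vertices if $M_t\ge8/\eps+1$, which holds for $\eps=50\log_{(t+1)}n/\log_{(t)}n$. The descent is the same.
\end{proof}

\section{Embedding layered hypergraphs: Proof of Theorems~\ref{upper} and~\ref{linear}}

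The aim of this section is the following theorem.

\begin{theorem}\label{embed}
There is an absolute constant $c$ with the following property. Let $F$ be an $m$-vertex $k$-graph with an $s$-layered colouring, let $0<\eps\le1$, and let $D\ge\max\{2^k/\eps,m^2\}$. Then every $k$-graph $H$ on $n\ge\tw_{ckm}(D)$ vertices with $\delta_\ell(H)\ge\eps\binom{n-\ell}s$ contains $F$.
\end{theorem}

\subsection{Aligned families of events}

A family of $r$-subsets of an ordered set is \emph{aligned} if every element has the same position in all members that contain it. In the language of \cite{ADLY}, the order is $1$-vanishing. We first record the Erd\H{o}s--Rado argument in a convenient form.

\begin{lemma}\label{ER}
Let $N\ge(T+1)R^{2^T}$. Suppose that for every $X\subseteq[N]$, the elements that come after all of $X$ are given a colouring $\kappa_X$ with at most $R$ colours. Then there is a $T$-set $Y\subseteq[N]$ such that, for every $X\subseteq Y$, the colouring $\kappa_X$ is constant on the elements of $Y$ after $X$.
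\end{lemma}

\begin{proof}
Keep a pool, initially $[N]$. For each subset $X$ of the elements chosen so far that has not yet been treated, replace the pool by its largest colour class under $\kappa_X$. Then move the least element of the pool to $Y$, and repeat. At most $2^T$ sets are treated, so the pool always has at least $NR^{-2^T}-T\ge1$ elements.
\end{proof}

\begin{lemma}\label{events}
There is an absolute constant $c_1$ such that the following holds. Let $r\ge0$, $m\ge1$, $0<\eps\le1$ and $D\ge\max\{2,r,m,1/\eps\}$. Then there are $N$ and $\delta>0$ with $N,1/\delta\le\tw_{c_1r}(D)$ that have the following property. Whenever $(A_S)_{S\in[N]^{(r)}}$ are events of probability at least $\eps$ in a finite probability space $\Omega$, there is an $m$-set $X\subseteq[N]$ such that
\[
\PP\Big(\bigcap_{S\in\cG}A_S\Big)\ge\delta\qquad\text{for every aligned }\cG\subseteq X^{(r)}.
\]
\end{lemma}

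\begin{proof}
For $r=0$ take $N=m$ and $\delta=\eps$. Let $r\ge1$, and let $N_0,\delta_0$ be given by the statement for $r-1$. Put
\[
\delta=\delta_0^m/2,\qquad K=\big\lceil(2m2^{N_0^r}/\delta)^2\big\rceil,\qquad T=(N_0+1)K,\qquad R=(K+1)^{2^{m^r}},
\]
and let $T_1=(T+1)R^{2^T}$ and $N=(T_1+1)R^{2^{T_1}}$. Both $N$ and $1/\delta$ are fixed expressions in $N_0,1/\delta_0,m,r$, so they obey the stated bound when $c_1$ is large.

Let $\cS$ be a family of $(r-1)$-sets spanning at most $m$ vertices, and let $y$ come after these vertices. Define $f_{\cS,y}=\prod_{S\in\cS}\one_{A_{S\cup\{y\}}}\in L^2(\Omega)$. For $|X|\le m$ and $y<y'$ after $X$, colour $(X,y,y')$ by the vector
\[
\big(\lfloor K\langle f_{\cS,y},f_{\cS,y'}\rangle\rfloor\big)_{\cS\subseteq X^{(r-1)}}.
\]
For each $X$ there are at most $R$ colours. Applying Lemma~\ref{ER} to the sets $X\cup\{y\}$, we find a $T_1$-set on which the colour does not depend on $y'$. Applying it again, we find a $T$-subset $Y$ on which the colour depends only on $X$. Thus, for each $\cS$ inside $Y$, the inner products $\langle f_{\cS,y},f_{\cS,y'}\rangle$ with distinct $y,y'\in Y$ after $\cS$ all lie in one interval of length $1/K$.

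Split $Y$ into consecutive blocks $Y_1,\dots,Y_{N_0},Y_*$ of size $K$. For $\cS$ lying before $Y_*$, put $a_\cS=\frac1K\sum_{u\in Y_*}f_{\cS,u}$.

\begin{claim}\label{bessel}
If $\cS$ lies before $Y_i$, where $i\le N_0$, and $\|\Phi\|_2\le1$, then a uniform $y\in Y_i$ satisfies $\EE_y|\langle f_{\cS,y}-a_\cS,\Phi\rangle|\le2/\sqrt K$.
\end{claim}

\begin{poc}
Omit $\cS$ from the notation. For distinct $y,y'\in Y_i$, the numbers $\langle f_y,f_{y'}\rangle$, $\langle f_y,a\rangle$ and $\langle f_{y'},a\rangle$ lie in the above interval, and $\|a\|_2^2$ lies within $1/K$ of it. Hence $|\langle f_y-a,f_{y'}-a\rangle|\le3/K$. Also $\|f_y-a\|_2\le1$. The Gram matrix of the $K$ vectors $f_y-a$ therefore has norm at most $4$. So $\sum_{y\in Y_i}\langle f_y-a,\Phi\rangle^2\le4$, and the Cauchy--Schwarz inequality finishes the proof.
\end{poc}

Choose $y_i\in Y_i$ uniformly and independently, and write $y_S=\{y_i:i\in S\}$. Consider an aligned family $\cG\subseteq[N_0]^{(r)}$ spanning at most $m$ indices. Let $Z$ be the set of indices that occur in the last position. For $i\in Z$ put $\cS_i=\{y_{S\setminus\{i\}}:i\in S\in\cG\}$. Then
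\[
\PP\Big(\bigcap_{S\in\cG}A_{y_S}\Big)=\EE_\Omega\prod_{i\in Z}f_{\cS_i,y_i}.
\]
Since $\cG$ is aligned, none of the families $\cS_i$ involves any $y_j$ with $j\in Z$. Replace the factors $f_{\cS_i,y_i}$ by $a_{\cS_i}$ one at a time. At each step, both $\cS_i$ and the product $\Phi$ of the other factors are independent of $y_i$. By Claim~\ref{bessel}, the expected absolute value of the total change is at most $2m/\sqrt K$. There are at most $2^{N_0^r}$ families $\cG$. So, by the choice of $K$, we can fix $y_1,\dots,y_{N_0}$ such that all of them satisfy
\begin{equation}\label{virtual}
\PP\Big(\bigcap_{S\in\cG}A_{y_S}\Big)\ge\EE_\Omega\prod_{i\in Z}a_{\cS_i}-\delta.
\end{equation}

On $\Omega\times Y_*$, with $Y_*$ uniform, define
\[
A'_S=\{(\omega,u):\omega\in A_{y_S\cup\{u\}}\}\qquad\text{for }S\in[N_0]^{(r-1)}.
\]
These events have probability at least $\eps$, so the induction hypothesis gives an $m$-set $X'\subseteq[N_0]$. Let $\cG$ be an aligned family on $X'$, and put $\cS=\bigcup_{i\in Z}\cS_i$. Deleting the last element of each member of $\cG$ leaves an aligned family, so $\EE_\Omega\,a_\cS\ge\delta_0$. Moreover $1\ge a_{\cS_i}\ge a_\cS$ pointwise. By Jensen's inequality, the right side of \eqref{virtual} is at least $\EE_\Omega\,a_\cS^m-\delta\ge\delta_0^m-\delta=\delta$. So $X=y_{X'}$ is as required.
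\end{proof}

\subsection{Decoupling the pair colours}

Let $V_1,\dots,V_T$ be disjoint sets of size $M$, and let $\chi$ colour the pairs meeting two of them with colours from a finite set $\Gamma$. Call $\chi$ \emph{$\beta$-uniform} if, for all $i\ne i'$, $U\subseteq V_i$ and $U'\subseteq V_{i'}$, each colour appears on $|U||U'|/|\Gamma|\pm\beta M^2$ pairs between $U$ and $U'$. By Hoeffding's inequality, a random colouring fails this with probability at most $2T^2|\Gamma|4^Me^{-2\beta^2M^2}$. Hence a $\beta$-uniform colouring exists for $M=\lceil2T^2|\Gamma|/\beta^2\rceil$.

For $I\subseteq[T]$ write $V_I=\prod_{i\in I}V_i$. A \emph{pattern} on $I$ is a map $I^{(2)}\to\Gamma$, and $\chi(x_I)$ denotes the pattern induced by $x_I\in V_I$. There are $1/p$ patterns on $[T]$, where $p=|\Gamma|^{-\binom T2}$.

A \emph{marking} of arity $j$ is a map $g$ from $\bigcup_{1\le|I|\le j}V_I$ to a set of $R$ values. A \emph{model} of arity $j$ is a map $\tilde g$ that assigns one of these values to each pair $(I,\psi)$, where $1\le|I|\le j$ and $\psi$ is a pattern on $I$. For $\bx\in V_{[T]}$ and a pattern $\psi$ on $[T]$, put
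\[
g[\bx]=(g(x_I))_{1\le|I|\le j},\qquad\tilde g[\psi]=(\tilde g(I,\psi|_I))_{1\le|I|\le j}.
\]
The point of a model is that its value at $I$ depends only on the colours inside $I$.

\begin{lemma}\label{decouple}
There is an absolute constant $c_2$ such that the following holds. Let $j\ge1$, $0<\eta\le1$ and $D\ge\max\{2,j,T,|\Gamma|,R,1/\eta\}$. Suppose that $\chi$ is $\beta$-uniform with $\beta\le1/\tw_{c_2j}(D)$. Then for every marking $g$ of arity $j$ there is a random model $\tilde g$ such that every pattern $\psi$ on $[T]$ satisfies
\begin{equation}\label{model}
\sum_{\bv}\Big|\PP\big(\chi(\bx)=\psi,\ g[\bx]=\bv\big)-p\,\PP\big(\tilde g[\psi]=\bv\big)\Big|\le\eta,
\end{equation}
where $\bx$ is uniform in $V_{[T]}$.
\end{lemma}

\begin{proof}
For $j=1$, let the values of $\tilde g$ be independent, the value at $\{i\}$ being distributed as $g(x_i)$. Write the first probability in \eqref{model} as the expectation of a product of indicators. Replace the colour indicators by $1/|\Gamma|$ one at a time. Each replacement costs at most $\beta$, so the sum in \eqref{model} is at most $R^TT^2\beta\le\eta$.

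Let $j\ge2$ and put $\eta'=\eta/(2^{T+1}R^{2^T})$. We construct a marking $g'$ of arity $j-1$ whose values consist of the values of $g$ together with some extra bits. Initially there are no extra bits.

For a $j$-set $I$ and a pattern $\psi$ on $I$, let $\mu_{I,\psi}$ be the uniform probability measure on $V_I$ restricted to the tuples with $\chi(x_I)=\psi$. It has mass at most $1$. Partition $V_I$ into cells according to $(g'(x_{I'}))_{\emptyset\ne I'\subsetneq I}$. For a value $v$, let $\nu_{I,\psi,v}$ be the conditional expectation of $\one[g(x_I)=v]$ on these cells, taken with respect to $\mu_{I,\psi}$. On cells of measure zero, including empty ones, put $\nu_{I,\psi,v}=1/R$. We claim that $g'$ can be chosen so that
\begin{equation}\label{weak}
\Big|\int\big(\one[g(x_I)=v]-\nu_{I,\psi,v}\big)\prod_{i\in I}\phi_i(x_{I\setminus\{i\}})\,d\mu_{I,\psi}\Big|\le\eta'
\end{equation}
for all $I,\psi,v$ and all $[0,1]$-valued functions $\phi_i$.

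If \eqref{weak} fails, then by multilinearity it fails for some $\{0,1\}$-valued $\phi_i$. Append $\phi_i$ as a new bit of $g'$ on $V_{I\setminus\{i\}}$, for each $i\in I$. The product of the $\phi_i$ is now constant on cells. By the Cauchy--Schwarz inequality and orthogonality, the energy $\int\nu_{I,\psi,v}^2\,d\mu_{I,\psi}$ grows by more than $\eta'^2$, and no other energy decreases. There are at most $2^T|\Gamma|^{T^2}R$ energies, each at most $1$. So the process ends after at most $h=\lceil2^T|\Gamma|^{T^2}R/\eta'^2\rceil$ steps, and $g'$ needs only $R2^h$ values.

The numbers $R2^h$ and $2/\eta$ are fixed expressions in our parameters, so they are at most $\tw_{c_2}(D)$ when $c_2$ is large. By induction, $g'$ has a random model $\tilde g'$ with error $\eta/2$. Given $\tilde g'$, define $\tilde g$ as follows. For $|I|<j$, delete the extra bits from $\tilde g'(I,\psi)$. For $|I|=j$, choose the values $\tilde g(I,\psi)$ independently, taking $v$ with the probability that $\nu_{I,\psi,v}$ assigns to the cell $(\tilde g'(I',\psi|_{I'}))_{\emptyset\ne I'\subsetneq I}$.

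Fix a pattern $\psi$ on $[T]$. The rule just given is a Markov kernel $\Pi$ that sends the law of $\tilde g'[\psi]$ to the law of $\tilde g[\psi]$. Now consider
\[
\PP\big(\chi(\bx)=\psi,\ g[\bx]=\bv\big)=\EE\Big(\one[\chi(\bx)=\psi]\prod_{1\le|I|\le j}\one[g(x_I)=v_I]\Big).
\]
Replace the factors with $|I|=j$ by $\nu_{I,\psi|_I,v_I}$, one at a time. When treating $I$, fix the coordinates outside $I$. Apart from $\one[\chi(x_I)=\psi|_I]$, the remaining factors split into $[0,1]$-valued functions of proper subsets of the coordinates in $I$. So each replacement costs at most $\eta'$, by \eqref{weak}. Summed over all $\bv$, the total cost is at most $R^{2^T}2^T\eta'=\eta/2$.

The resulting expression is the mass at $\bv$ of the image under $\Pi$ of the measure
\[
\bv'\mapsto\PP\big(\chi(\bx)=\psi,\ g'[\bx]=\bv'\big).
\]
This measure is within $\eta/2$ of $p$ times the law of $\tilde g'[\psi]$ in the $\ell_1$-norm. Since $\Pi$ does not increase $\ell_1$-distances, \eqref{model} follows.
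\end{proof}

\subsection{The selection theorem}

Let $L$ be a finite ordered set of ranks and $\Gamma$ a finite set of colours. A \emph{frame} over $(L,\Gamma)$ is a finite ordered set in which the vertices have non-decreasing ranks from $L$ and all pairs have colours from $\Gamma$. Copies of frames preserve order, ranks and colours. If $\tau$ is a frame, a \emph{$\tau$-set} is a subset that forms a copy of $\tau$. The next result is a quantitative counterpart of the selection theorem of \cite{LZ}. Its tower height depends only on $|\tau|$.

\begin{theorem}\label{select}
There is an absolute constant $c_3$ such that the following holds. Let $J$ and $\tau$ be frames over $(L,\Gamma)$ with $|\tau|=r\ge1$, and let $D\ge\max\{2,r,|J|,|L|,|\Gamma|\}$. Then there is a frame $J^*$ over $(L,\Gamma)$ with $|J^*|\le\tw_{c_3r}(D)$ that has the following property.

Let $\Omega$ be a finite set with $|\Omega|\ge\tw_{c_3r}(D)$, and for each $\tau$-set $S$ of $J^*$ let $A_S\subseteq\Omega$ have size at least $|\Omega|/D$. Then $J^*$ contains a copy of $J$ in which every aligned family $\cG$ of $\tau$-sets satisfies $|\bigcap_{S\in\cG}A_S|\ge D$.
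\end{theorem}

\begin{proof}
We may assume that $m=|J|\ge r$. Let $T$ and $\delta$ be the numbers $N$ and $\delta$ of Lemma~\ref{events} for $r$, $m$ and $\eps=1/(2D)$. Put
\[
p=|\Gamma|^{-\binom T2},\qquad W=\lceil16DT^r/p+D/\delta\rceil,\qquad R=2^W,\qquad\eta=p^2/4.
\]
Take $\beta$ as in Lemma~\ref{decouple} for arity $r$, and a $\beta$-uniform colouring $\chi$ on sets $V_1,\dots,V_T$ of size $\lceil2T^2|\Gamma|/\beta^2\rceil$.

Let $J^*=L\times(V_1\cup\dots\cup V_T)$, where $(a,x)$ has rank $a$. Order $J^*$ first by rank and then by the index of the part containing $x$, breaking ties arbitrarily. The pair $(a,x),(a',x')$ gets the colour $\chi(xx')$ if $x$ and $x'$ lie in different parts, and any colour otherwise. We have used Lemmas~\ref{events} and~\ref{decouple} once each, along with boundedly many fixed expressions. Hence $W,|J^*|\le\tw_{c_3r}(D)$ for a suitable $c_3$.

Let $a_1\le\dots\le a_r$ be the ranks in $\tau$. For $I=\{i_1<\dots<i_r\}\subseteq[T]$, let $\tau_I$ be the pattern obtained by copying the colours of $\tau$ to $I$ in order. If $\chi(x_I)=\tau_I$, then
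\[
S(x_I)=\{(a_1,x_{i_1}),\dots,(a_r,x_{i_r})\}
\]
is a $\tau$-set. Choose distinct $\omega_1,\dots,\omega_W\in\Omega$ uniformly at random. Define a marking of arity $r$ by
\[
g(x_I)=\{w\in[W]:\omega_w\in A_{S(x_I)}\}\qquad\text{if }|I|=r\text{ and }\chi(x_I)=\tau_I,
\]
and $g(x_I)=[W]$ otherwise. Call $\bx\in V_{[T]}$ \emph{poor} if some entry of $g[\bx]$ has size less than $W/(2D)$. The variance of a hypergeometric variable is at most its mean. By Chebyshev's inequality, a given $\bx$ is therefore poor with probability at most $T^r\cdot4D/W\le p/4$. Fix $\omega_1,\dots,\omega_W$ so that at most a $p/4$ fraction of all $\bx$ are poor.

Let $\tilde g$ be the random model given by Lemma~\ref{decouple}. Say that a pattern $\psi$ on $[T]$ is \emph{realized} if some $\bx$ that is not poor has $\chi(\bx)=\psi$ and $g[\bx]=\tilde g[\psi]$. By \eqref{model},
\[
p\,\PP(\psi\text{ is not realized})\le\eta+\PP\big(\chi(\bx)=\psi,\ \bx\text{ is poor}\big).
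\]
Summed over the $1/p$ patterns, the right side is at most $\eta/p+p/4=p/2$. So we can fix an outcome of $\tilde g$ for which every pattern is realized.

For $I\in[T]^{(r)}$ put $\tilde A_I=\tilde g(I,\tau_I)\subseteq[W]$. Since any pattern extending $\tau_I$ is realized, $|\tilde A_I|\ge W/(2D)$. Apply Lemma~\ref{events} to these events in the uniform space $[W]$, obtaining $X=\{i_1<\dots<i_m\}$. Choose a pattern $\psi$ that copies the colours of $J$ to $X$ in order, and let $\bx$ realize it. Map the $h$-th vertex of $J$, of rank $a$ say, to $(a,x_{i_h})$. This gives a copy of $J$.

Each $\tau$-set of this copy equals $S(x_I)$ for some $I\subseteq X$ with $\psi|_I=\tau_I$, and then $g(x_I)=\tilde A_I$. An aligned family of $\tau$-sets corresponds to an aligned family of such sets $I$. Hence at least $\delta W\ge D$ of the points $\omega_w$ lie in all of its sets $A_S$.
\end{proof}

\subsection{Proof of the upper bound}

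\begin{proof}[Proof of Theorem~\ref{embed}]
We take $c=c_3$ and follow the embedding scheme of \cite{LZ}. For $0\le j\le s$, call an $(\ell+j)$-set of $H$ \emph{good} if its degree is at least $2^{-j}\eps\binom{n-\ell-j}{s-j}$. All $\ell$-sets are good, and good $k$-sets are edges. Let $S$ be a good $(\ell+j)$-set with $j<s$. Then
\[
\sum_{z\notin S}d_H(S\cup\{z\})=(s-j)d_H(S)\ge2^{-j}\eps(n-\ell-j)\binom{n-\ell-j-1}{s-j-1}.
\]
The sets $S\cup\{z\}$ that are not good contribute at most half of the right side. Hence $S\cup\{z\}$ is good for at least $2^{-j-1}\eps(n-\ell-j)\ge n/D$ vertices $z$.

Give a new colour to all pairs of $F$ that lie in no edge. This makes $F$ a frame with at most $m^2$ colours, whose ranks we rename $1,\dots,h$ in order, where $h\le m$. Suppose that some edge has a vertex of rank $a$ in a position $i>\ell$. Let $\tau_a$ be the frame formed by the first $i$ vertices of that edge. By \ref{A2} and \ref{A3}, it depends only on $a$. By \ref{A2} and \ref{A4}, it has the following properties.
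\begin{itemize}
\item Its last vertex is its only vertex of rank $a$, and the pairs containing this vertex have distinct colours.
\item Deleting the last vertex leaves a frame $\tau_a^-$ that either has $\ell$ vertices or equals $\tau_{a'}$ for some $a'<a$.
\end{itemize}
For other ranks $a$ we leave $\tau_a$ undefined. Call an injection from a frame to $V(H)$ \emph{valid} if it maps every $\tau_a$-set to a good set, for every $a$. A valid injection of $F$ is an embedding, so it suffices to prove the next claim.

\begin{claim}
Let $0\le a\le h$, $D'\ge D$ and $n\ge\tw_{cka}(D')$. Then every frame $J$ with $|J|\le D'$, ranks in $[a]$ and colours among those of $F$ has a valid injection.
\end{claim}

\begin{poc}
We use induction on $a$, the case $a=0$ being trivial. Let $J_0$ consist of the vertices of $J$ of rank less than $a$. If $\tau_a$ is undefined, extend a valid injection of $J_0$ arbitrarily.

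Otherwise apply Theorem~\ref{select} to $J_0$ and $\tau_a^-$, with $L=[a-1]$ and parameter $D'$. The resulting frame $J^*$ has at most $D''=\tw_{ck}(D')$ vertices, and $n\ge\tw_{ck(a-1)}(D'')$. By induction, $J^*$ has a valid injection $f$. The image of every $\tau_a^-$-set $S$ is good, so
\[
A_S=\{z\in V(H)\setminus f(S):f(S)\cup\{z\}\text{ is good}\}
\]
has size at least $n/D'$. Identify $J_0$ with the copy that Theorem~\ref{select} provides for $\Omega=V(H)$.

For $w\in J\setminus J_0$, let $\cG_w$ be the family of sets $S\subseteq J_0$ such that $S\cup\{w\}$ is a $\tau_a$-set. The colour of $vw$ determines the position of $v$ in any member of $\cG_w$, so $\cG_w$ is aligned. Hence $|\bigcap_{S\in\cG_w}A_S|\ge D'\ge|J|$. We can therefore extend $f|_{J_0}$ to $J$ by sending each $w$ in turn to an unused vertex of this intersection. The extension is valid.
\end{poc}

The case $a=h$, $D'=D$ and $J=F$ proves the theorem.
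\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Theorem~\ref{LZ}, $F$ has an $s$-layered colouring. Put $D=\log_{(ckm)}n$ and $\eps=1/\log D$. For large $n$ we have $D\ge\max\{2^k/\eps,m^2\}$, so Theorem~\ref{embed} gives
\[
\ex_\ell(n,F)<\eps\binom{n-\ell}s\le\frac{n^s}{\log_{(ckm+1)}n}.
\]
Thus we may take $C=c+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $F=F(\mathcal N_{t+1})$, which has $\ell+2+4s(t+2)\le13kt$ vertices. By Observation~\ref{narrow} and Theorem~\ref{embed}, $\pi_\ell(F)=0$. By Observation~\ref{narrow} and Theorem~\ref{lower}, $\ex_\ell(n,F)=\Omega(n^s/(\log_{(t+1)}n)^{sK})$. This exceeds $n^s/\log_{(t)}n$ for large $n$.
\end{proof}

\section{Concluding remarks}

The construction in Section~\ref{lowersec} also shows that supersaturation for $\ell$-degrees can be of tower type. Let $F=F(\cA)$ be an $m$-vertex $k$-graph as in Theorem~\ref{lower}. Keep $n_0$ fixed and let $n$ grow. With high probability the host has normalized minimum $\ell$-degree at least $\eps=\theta^K/2=\Theta((\log_{(t)}n_0)^{-sK})$. By Lemma~\ref{nohom}, every copy of $F$ involves two vertices of $A_0$ whose labels have the same $0$-th coordinate. So the expected number of copies is at most $m^2n^m/n_0$. Hence, for some $c>0$ and arbitrarily small $\eps$, there are large hosts of normalized minimum $\ell$-degree at least $\eps$ with at most $n^m/\tw_t(\eps^{-c})$ copies of $F$.

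We have determined the order of the number of logarithms needed in the worst case, but not the number needed for each individual hypergraph. Two questions stand out.

\begin{problem}
For $k>\ell\ge2$, characterize the $k$-graphs $F$ such that $\ex_\ell(n,F)=O(n^{k-\ell-c})$ for some $c>0$.
\end{problem}

\begin{problem}
Given $F$ with $\pi_\ell(F)=0$, determine from its layered colourings the least $t$ such that $\ex_\ell(n,F)\le n^{k-\ell}/(\log_{(t)}n)^c$ for some $c>0$ and all large $n$.
\end{problem}

\end{document}
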